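\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\ind}{\perp\!\!\!\perp}

\title{Propensity weighting plus adjustment in a proportional hazards model can give a doubly robust bound at every effect size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
An adjusted Cox model fitted with inverse probability of treatment weights is known to be consistent under the causal null if either the propensity score model or the outcome model is correct, provided the censoring hazard has no exposure--covariate interaction. We extend this theorem to every effect size. Multiplying the weights by a ratio of the model's own fitted survival curves gives an estimator that is consistent for the conditional log hazard ratio $\beta_0$ when the outcome model is correct. When only the propensity score model is correct, its limit is $\beta_0/(1+\kappa\mathcal E)$, where $\kappa>0$ and $\mathcal E$ is the mean squared error of the fitted survival curves. The limit thus has the right sign and never exaggerates the effect. We obtain one-sided root-$n$ confidence bounds that are uniformly valid under either model, and a version that attains the local power envelope. No procedure can supply the other side at the same rate. The smallest expected length of a doubly robust confidence set is of order $n^{-1/2}+\{(|\beta_0|+\varepsilon)/n\}^{1/3}$, where $\varepsilon$ is the size of the unmodeled interaction in the censoring hazard. We also show that robustness under the null needs a stronger censoring condition when the baseline hazard is parametric.

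\section{Introduction}
Observational studies of survival often report a hazard ratio from a Cox model that is both adjusted for confounders and weighted by the inverse probability of treatment (IPTW). The hope is for double robustness: that the answer will be right if either of the two working models is.

\citet{gabriel} examined this practice. They proved that the estimator is doubly robust under the null of no causal effect, for a class of censoring mechanisms that they call type A. Their simulations show bias when there is an effect, and also under the null for other censoring mechanisms. They further suggested that the conditional hazard ratio may have no doubly robust estimator at all. This leaves an investigator who has rejected the null with no robust statement about the size of the hazard ratio.

Our main point is that such a statement is available. After a change in the weights, the estimator remains consistent under a correct outcome model, and its limit lies between zero and the truth under a correct propensity score model. This holds however poor the outcome model is, and under type A censoring it requires no censoring model. Consistency under the null is the case where the interval is a single point. We then find the best possible rate for two-sided inference. It is slower than root-$n$ at any fixed nonzero effect, and whenever a censoring interaction is left unmodeled.

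Section \ref{not} sets out notation and reviews earlier work. Section \ref{cox} defines the estimator and describes its limit. Section \ref{inf} treats one-sided and two-sided inference, and Section \ref{ex} gives two counterexamples. Sections \ref{sum} and \ref{dis} summarize and discuss the results. All proofs are in the supporting information at the end.

\section{Notation and preliminaries}\label{not}
We observe $n$ independent subjects with law $P$, followed up to a fixed time $\tau$. Each has a binary exposure $X$, baseline covariates $Z$, an event time $T$ and a censoring time $C$. Let $\widetilde T=\min(T,C)$, $N(t)=I(\widetilde T\le t,\,T\le C)$ and $Y(t)=I(\widetilde T\ge t)$. We write $\Pn f$ for a sample average and $Pf$ for an expectation over a new subject, with any estimates in $f$ held fixed. Time integrals are over $[0,\tau]$ unless limits are shown.

\subsection{Terms and concepts}
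\paragraph{Confounding and censoring}
The potential event times satisfy $T=T(X)$ and $T(x)\ind X\mid Z$, and we assume $T\ind C\mid X,Z$. Given $X=x$ and $Z=z$, the event time has hazard $\lambda^\star_x(t,z)$, cumulative hazard $\Lambda^\star_x$ and survival function $S^\star_x$. The censoring time has hazard $\lambda^C_x(t,z)$ and survival function $G_x$. Put $\pi_x(z)=P(X=x\mid Z=z)$.

The censoring has \emph{interaction at most $\varepsilon$} if, for some function $\chi$ of time alone,
\[
|\lambda^C_1(t,z)-\lambda^C_0(t,z)-\chi(t)|\le\varepsilon\quad\text{for all }t,z .
\]
\emph{Type A} is the case $\varepsilon=0$, in which $G_1/G_0$ does not depend on $z$. All other mechanisms are \emph{type B}.

\paragraph{Estimands}
The \emph{null} is $\Lambda_1^\star=\Lambda_0^\star$. The conditional log hazard ratio is \emph{constant} and equal to $\beta_0$ if
\begin{equation}\label{const}
\lambda^\star_1(t,z)=e^{\beta_0}\lambda^\star_0(t,z).
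\end{equation}
Here $\lambda_0^\star$ may depend on time and covariates in any way. Several results do not need \eqref{const} and use instead the hypotheses
\[
H_b^+:\ \Lambda_1^\star\le e^b\Lambda_0^\star\quad(b\ge0),\qquad\qquad
H_b^-:\ \Lambda_1^\star\ge e^b\Lambda_0^\star\quad(b\le0),
\]
for all $t\le\tau$ and almost all $z$. Rejecting one of them shows that the effect is larger than $|b|$ in the stated direction, at least for some times and covariate values.

\paragraph{Working models}
The outcome model has hazard $\lambda_0(t)e^{\beta x}r(z)$, with $r(z)=\exp m(z;\gamma)$ and $\lambda_0$ unspecified. The propensity score model is $g_1(z)=g(z;\alpha)=1-g_0(z)$, and the IPTW are $W=1/g_X(Z)$. Optionally, one may use a model $\rho(t,z;\alpha)$ for $G_1/G_0$, whose parameters we include in $\alpha$. The default is $\rho\equiv1$.

Let $\widehat\eta=(\widehat\alpha,\widehat\gamma)$ be preliminary estimates, for example from logistic regression and a weighted or unweighted Cox fit. Let $\eta_P=(\alpha_P,\gamma_P)$ be their limit. We call a working model correct if it holds at $\eta_P$.

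\paragraph{Regularity conditions}
Fix constants $K$ and $B$. Log hazard ratios and their trial values $b$ lie in $[-B,B]$.
\begin{itemize}
\item[(R1)] On $[0,\tau]$, $1/K\le\lambda^\star_x\le K$, $\lambda^C_x\le K$ and $\pi_x\ge1/K$.
\item[(R2)] The parameter $\eta$ and its estimate lie in a compact convex set $\mathcal H$. The functions $\operatorname{logit}g$, $m$ and $\log\rho$, and their first two derivatives in $\eta$, are bounded by $K$. Both $\rho$ and $\partial_\eta\rho$ are $K$-Lipschitz in $t$.
\item[(R3)] We have $\widehat\eta-\eta_P=\Pn\ell_P+o_p(n^{-1/2})$, with $P\ell_P=0$ and $|\ell_P|\le K$. An estimate $\widehat\ell$ satisfies $\Pn|\widehat\ell-\ell_P|^2=o_p(1)$. The ball of radius $1/K$ about $\eta_P$ lies in $\mathcal H$, and the variance $\sigma^2_P(b)$ of Section \ref{one} is at least $1/K$.
\end{itemize}
The expansion in (R3) is the usual one for possibly misspecified models \citep{linwei}. The symbols $c$, $\lesssim$ and $\asymp$ involve positive constants depending only on $K,B,\tau,\mathcal H$ and the significance level.

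\subsection{Misspecified proportional hazards models in earlier work}
For randomized trials, \citet{kong} introduced the type A condition and proved that a misspecified adjusted analysis is centered correctly under the null; see also \citet{dirienzo}. \citet{gabriel} carried this over to estimated propensity weights. \citet{martinussen} give omnibus tests of the null with flexible nuisance estimates, and \citet{luo} give a doubly robust estimator of the \emph{marginal} hazard ratio.

Away from the null, \citet{struthers} and \citet{bretagnolle} proved that omitting covariates attenuates the Cox estimator in certain settings. This is not a general protection: a covariate with nonproportional hazards can bias the estimator in a direction that depends on the setting \citep{lin}.

We use several existing ideas. Centering the exposure at its mean among failures with the same covariates gives the efficient score for \eqref{const} \citep{sasieni}. Related centerings give scores that are locally insensitive to nuisance errors \citep{gao,meng}. Overlap weights are due to \citet{li}, and integration by parts against a decreasing weight is the classical tool for log-rank tests under stochastic ordering \citep{gill}. Bounds that stay valid when a working model fails appear in other problems \citep{zhang,dorn,baitairian}. What we add is that the bias of a suitably weighted Cox score has a known sign under arbitrary misspecification, and that fitting the weights and the baseline hazard together removes the need to model type A censoring.

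\section{Survival weighting and simple proportional hazards models}\label{cox}
\subsection{Weighted Cox models}
For a trial value $b$ and a cumulative baseline hazard $\Lambda$, the fitted survival curves are
\[
S_x(t,z)=\exp\{-e^{bx}r(z)\Lambda(t)\}.
\]
Let $w$ be either of the weights
\begin{equation}\label{weights}
w^{\rm ipw}=W\left(\frac{S_0}{e^bS_1}\right)^{X},\qquad\qquad
w^{\rm ov}=|X-p|,\quad p=\frac{e^bg_1S_1\rho}{g_0S_0+e^bg_1S_1\rho},
\end{equation}
where the weight at time $t$ is computed from $\Lambda(t-)$. The first is a modification of the IPTW. The second is an overlap weight within the risk set and never exceeds one.

The baseline hazard in the weights is the Breslow estimator of the weighted fit itself. With $\eta=\widehat\eta$, $\Lambda=\widehat\Lambda$ and $\widehat\Lambda(0)=0$, set
\begin{equation}\label{score}
d\widehat\Lambda(t)=\frac{\Pn[w\,dN(t)]}{\Pn[wY(t)e^{bX}r]},\qquad
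\bar X_n(t)=\frac{\Pn[XwY(t)e^{bX}r]}{\Pn[wY(t)e^{bX}r]},\qquad
U_n(b)=\Pn\!\int(X-\bar X_n)\,w\,dN .
\end{equation}
For each $b$ this takes one forward pass through the event times. The estimator $\widehat\beta$ is any zero of $U_n$. At $b=0$ we have $w^{\rm ipw}=W$, so $U_n(0)$ is then the ordinary IPTW Cox score.

Double robustness refers to the following two conditions.
\begin{itemize}
\item[(O)] The outcome model is correct.
\item[(P)] The propensity score model is correct, and either (i) censoring is of type A and no censoring model is used, or (ii) $w^{\rm ov}$ is used with a correct model $\rho$.
\end{itemize}
Let $\nu$ be Lebesgue measure on $[0,\tau]$ plus a unit mass at $\tau$.

\begin{theorem}\label{t1}
Assume (R1), (R2) and $\widehat\eta\to\eta_P$ in probability. Then $U_n$ converges in probability, uniformly on $[-B,B]$, to a continuous function $U_P$ with the following properties.
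\begin{itemize}
\item[(a)] Under (O), $U_P(b)$ has the sign of $\beta_0-b$.
\item[(b)] Under (P), suppose $e^{\beta^-}\Lambda_0^\star\le\Lambda_1^\star\le e^{\beta^+}\Lambda_0^\star$ with $\beta^-\le0\le\beta^+$. Then $U_P(b)>0$ for $b<\beta^-$ and $U_P(b)<0$ for $b>\beta^+$. If the null fails, $U_P(0)>0$ when $\beta^-=0$, and $U_P(0)<0$ when $\beta^+=0$.
\item[(c)] Under (P) and \eqref{const}, every zero $b^*$ of $U_P$ satisfies
\begin{equation}\label{shrink}
b^*=\frac{\beta_0}{1+\kappa\mathcal E},\qquad \mathcal E=E\int\{S_0^\star(t,Z)-S_0(t,Z)\}^2\,\nu(dt),
\end{equation}
where $\kappa\asymp1$ and $S_0$ is the limit of the fitted curve at $b^*$.
\end{itemize}
In (a) and (c), if $|\beta_0|<B$, then $U_n$ has a zero with probability tending to one, and all its zeros approach the zero set of $U_P$.
\end{theorem}

\paragraph{Under the null}
Here \eqref{shrink} gives $b^*=0$, whatever the value of $\mathcal E$.

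\paragraph{Away from the null}
The limit lies between zero and $\beta_0$ and is not zero. Its relative bias is of second order in the error of the fitted survival curves. The reason is that the weights turn the population score into a positive average of
\[
(u-1)-\frac{u^\theta-1}{\theta},\qquad u=S_0^\star/S_0,\quad \theta=e^{\beta_0},
\]
when it is evaluated at $\beta_0$. By Bernoulli's inequality, the sign of this expression is opposite to that of $\beta_0$ for every $u\ne1$.

\paragraph{The ordinary IPTW estimator}
The theorem also strengthens what is known about the unmodified estimator $(\widehat\beta^{\rm ipw},\widehat\gamma^{\rm ipw})$ studied by \citet{gabriel}.

\begin{corollary}\label{cor}
Assume (R1), (R2), a correct propensity score model and type A censoring, and let $(\widehat\beta^{\rm ipw},\widehat\gamma^{\rm ipw})$ converge to $(\beta^\dagger,\gamma_P)$. Then $\beta^\dagger=0$ under the null. If the null fails, then $\beta^\dagger>0$ when $S_1^\star\le S_0^\star$, and $\beta^\dagger<0$ when $S_1^\star\ge S_0^\star$.
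\end{corollary}

The first assertion is their theorem for the Cox model. The second shows that the direction of the effect is also protected, and hence so is the sign of the standardized survival difference. The size is not: Section \ref{ex} shows that $\beta^\dagger$ can exceed $\beta_0>0$.

\subsection{Weighted parametric proportional hazards models}
Now let the baseline hazard belong to a parametric family with a free scale factor. Weight the likelihood score equations by \eqref{weights}, computed from the parametric $\Lambda$.

\begin{proposition}\label{par}
Assume (R1), (R2) and (P), and in case (i) assume also that $G_1=G_0$. With $\beta^\pm$ as in Theorem \ref{t1}(b), every solution of the population score equations has $b\in[\beta^-,\beta^+]$.
\end{proposition}

The extra condition cannot simply be dropped. Section 3.2 of \citet{gabriel} asserts consistency under the null for parametric models and all type A censoring. Section \ref{ex} gives a counterexample in which censoring depends on the exposure alone.

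\section{Doubly robust estimators and inference}\label{inf}
\subsection{One-sided inference at the root-$n$ rate}\label{one}
For a function $q$ of time, define the score residual
\begin{equation}\label{F}
F(\Lambda,\eta,q)=\int(X-q)\,w\,\{dN-Ye^{bX}r\,d\Lambda\}.
\end{equation}
Let $\widehat D$ be the gradient of $\eta\mapsto\Pn F(\widehat\Lambda,\eta,\bar X_n)$ at $\widehat\eta$. Let $\widehat\sigma^2(b)$ be the sample variance of $F(\widehat\Lambda,\widehat\eta,\bar X_n)+\widehat D^\top\widehat\ell$. This is the sandwich variance, allowing for $\widehat\eta$ but not for the presence of $\widehat\Lambda$ in the weights. Write $\Lambda_P$, $\bar X_P$, $D_P$ and $\sigma_P^2(b)$ for the population versions.

For a level $a\in(0,1/2)$ and $z_a=\Phi^{-1}(1-a)$, reject $H_b^+$ when $\sqrt n\,U_n(b)>z_a\widehat\sigma(b)$. Reject $H_b^-$ when $\sqrt n\,U_n(b)<-z_a\widehat\sigma(b)$. To state the power, put
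\[
p^\star=\frac{\pi_1G_1S_1^\star\lambda_1^\star}{\pi_0G_0S_0^\star\lambda_0^\star+\pi_1G_1S_1^\star\lambda_1^\star},\qquad
I_P=P\int(X-p^\star)^2\,dN .
\]

\begin{theorem}\label{t2}
Let $\mathcal P$ be a class of laws on which (R1)--(R3) hold uniformly, each satisfying (O) or (P).
\begin{itemize}
\item[(a)] The tests are uniformly valid:
\[
\limsup_{n\to\infty}\ \sup_{0\le b\le B}\ \sup_{P\in\mathcal P\cap H_b^+}P\{H_b^+\text{ is rejected}\}\le a .
\]
\item[(b)] Consider sequences of laws in $\mathcal P$ satisfying (O), and values $b\ge0$ with $\sqrt n(\beta_0-b)\to h>0$. The power is $\Phi(hA_P-z_a)+o(1)$ with $A_P\ge c$. If $w^{\rm ov}$ is used and $g$ and $\rho$ are also correct, then $A_P=I_P^{1/2}+o(1)$.
\item[(c)] Along such sequences, $\Phi(hI_P^{1/2}-z_a)+o(1)$ bounds the power of every test that has uniform asymptotic level $a$ over the laws in $H_b^+$ with hazards in $[1/(2K),2K]$ and with the same censoring mechanism and distribution of $(X,Z)$ as $P$.
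\end{itemize}
The corresponding statements hold for $H_b^-$.
\end{theorem}

Under \eqref{const}, the infimum of the $b\in[0,B]$ for which $H_b^+$ is not rejected is therefore a doubly robust lower confidence bound for $\max(\beta_0,0)$. The tests of $H_b^-$ give an upper bound for $\min(\beta_0,0)$. The optimality in (b) and (c) covers every censoring mechanism in (R1). It needs no censoring model when $G_1=G_0$, since the default $\rho\equiv1$ is then correct.

\subsection{Two-sided inference and its optimal rate}
We now assume \eqref{const} and ask for a confidence set that also bounds the effect from the side away from zero. No censoring model is used in this subsection.

Differential depletion of the two arms takes time to develop, which suggests using only early events. Compute $\widehat\eta$ from one half of the sample. Over the ordered pairs $i\ne j$ in the other half, let $V_x(t)$ be the average of
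\[
W_iW_j\,I(X_i=x,\,X_j=1-x)\,N_i(t)\,Y_j(\widetilde T_i)\,r(Z_j).
\]
The ratio $V_1/V_0$ is an adjusted rank estimator of the hazard ratio of the kind studied by \citet{andersen}. For a constant $K_1$, set
\[
t_b=\min\big[\tau,\{n(|b|+\varepsilon)^2\}^{-1/3}\big],\qquad
\mathcal C_n=\big\{b\in[-B,B]:|V_1(t_b)-e^bV_0(t_b)|\le K_1(t_b/n)^{1/2}\big\}.
\]

For $0\le\varepsilon\le K$, let $\mathcal Q_\varepsilon$ contain the laws satisfying (R1) and \eqref{const} for which one of the following holds:
\begin{itemize}
\item the outcome model is correct and $E|\widehat\gamma-\gamma_P|^2\le K/n$;
\item the propensity score model is correct, $E|\widehat\alpha-\alpha_P|^2\le K/n$, and the censoring interaction is at most $\varepsilon$.
\end{itemize}
Taking $\varepsilon=K$ places no further restriction on censoring.

Let $\mathcal Q^0_\varepsilon$ contain the randomized trials satisfying (R1) and \eqref{const} with $\pi_1\equiv1/2$, $Z$ uniform on $[0,1]$ and interaction at most $\varepsilon$. It is a subclass of $\mathcal Q_\varepsilon$ when $g\equiv1/2$. Let $P_b$ be the trial with $\lambda_x^\star=e^{bx}$ and $\lambda^C_x=1$. Finally, write
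\[
R_n(b,\varepsilon)=n^{-1/2}+\left(\frac{|b|+\varepsilon}{n}\right)^{1/3}.
\]

\begin{theorem}\label{t3}
Assume (R2), $K\ge2e^B$, $n\ge4$ and $a\in(0,1/2)$.
\begin{itemize}
\item[(a)] There is a constant $K_1$ such that, for every $P\in\mathcal Q_\varepsilon$, the set $\mathcal C_n$ contains $\beta_0$ with probability at least $1-a$ and has expected Lebesgue measure $\lesssim R_n(\beta_0,\varepsilon)$. With $t=\min(\tau,n^{-1/3})$, the estimator $\log\{V_1(t)/V_0(t)\}$ has error $O_p(n^{-1/3})$ uniformly over $\mathcal Q_K$.
\item[(b)] Any confidence set with coverage at least $1-a$ over $\mathcal Q^0_\varepsilon$ has expected Lebesgue measure at least $cR_n(b,\varepsilon)$ under $P_b$, for every $|b|\le B/2$.
\item[(c)] Fix $\varepsilon>0$. Any test of the null with level $a$ over $\mathcal Q^0_\varepsilon$ has power at most $a+o(1)$ under $P_b$ when $b=o(n^{-1/3})$.
\end{itemize}
\end{theorem}

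The lower bounds hold with a known propensity score, and at laws where the simplest Cox model is correct. The values that cannot be excluded in the proof of (b) are those farther from zero than $b$. Thus Theorem \ref{t2} cannot be made two-sided. Part (c) shows that it cannot be extended to unmodeled type B censoring either. Table \ref{tab} collects the conclusions.

\begin{table}[ht]
\centering\small
\caption{What can be guaranteed when either the outcome model or the propensity score model is correct.}\label{tab}
\begin{tabular}{p{3.6cm}p{3.2cm}p{3.7cm}p{3.6cm}}
\hline
Target & Method & Censoring & Guarantee\\
\hline
Direction of the effect & IPTW Cox & Type A & Correct sign\\
Bound toward the null & Survival-weighted Cox & Type A, or correct $\rho$ & Rate $n^{-1/2}$ for every $\beta_0$\\
Two-sided, $\beta_0=0$ & Early events & Type A & Rate $n^{-1/2}$, optimal\\
Two-sided, $\beta_0\ne0$ & Early events & Type A & Rate $n^{-1/3}$, optimal\\
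Two-sided, any $\beta_0$ & Early events & Type B, unmodeled & Rate $n^{-1/3}$, optimal\\
\hline
\end{tabular}
\end{table}

\section{Examples}\label{ex}
Both examples are randomized trials with equal allocation and $\tau=1$, so the IPTW are correct and constant.

\paragraph{The ordinary estimator can exaggerate the effect}
Let $Z=\pm1$ with equal probabilities, with no censoring before $\tau$ and working model $m=\gamma z$. Take $\theta=e^{\beta_0}>1$ and a covariate effect that wears off:
\[
\lambda^\star_x=s\,\theta^x\{1+h(t)z\},\qquad h(t)=\tfrac12I(t\le\tfrac12),\qquad H(t)=\int_0^th .
\]
The mean of $Z$ in the risk set of arm $x$ is $\bar z_x=-\tanh(s\theta^xH)$. Put $y_x=P(X=x,T\ge t)$ and $k=\tanh\gamma$. The population partial likelihood score for $\beta$ at $\beta_0$ is
\[
\int\frac{s\theta y_0y_1(h-k)(\bar z_1-\bar z_0)}{y_0(1+k\bar z_0)+\theta y_1(1+k\bar z_1)}\,dt .
\]
As $s\to0$, the score for $\gamma$ divided by $s$ tends to $(1+\theta)\{H(1)-k\}/2$. The profiled value of $k$ therefore tends to $1/4$, and the profile score at $\beta_0$ is
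\[
-\frac{s^2\theta(\theta-1)}{2(1+\theta)}\int(h-\tfrac14)H\,dt+o(s^2),\qquad\text{where }\int(h-\tfrac14)H\,dt=-\tfrac1{64}.
\]
This is positive for small $s$. The profile likelihood is concave, so $\beta^\dagger>\beta_0$.

\paragraph{A parametric model can fail under the null with type A censoring}
Take no covariates, $\lambda^\star_x=1+t$ and $\lambda^C_x=x$, and fit an exponential model. The fitted rate in arm $x$ converges to the mean of $1+t$ under the density proportional to $e^{-xt}S^\star_0(t)$ on $[0,1]$. This mean is strictly smaller for $x=1$, so the estimated log hazard ratio has a negative limit.

\section{Summary}\label{sum}
First, robustness under the null is one case of a result that holds at every effect size. With the weights \eqref{weights}, either correct model keeps the limit between the null and the truth.

Second, this gives doubly robust root-$n$ bounds showing that an effect is at least a stated size. They are locally optimal when the working models are correct.

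Third, without a censoring model, two-sided root-$n$ inference is possible only near the null and near type A censoring. Elsewhere a doubly robust estimator still exists, but its best rate is $n^{-1/3}$.

\section{Discussion}\label{dis}
For model \eqref{const} with bounded hazards, Theorem \ref{t3} answers the question raised by \citet{gabriel}. Their doubt about the existence of a doubly robust estimator is justified if uniform root-$n$ accuracy is required, but not if consistency suffices. Our lower bound uses covariate effects that are irregular and change over time. It does not apply to smaller classes of outcome laws.

Some restriction on the hazards is needed for two-sided inference. Averaging over a positive stable frailty of index $s\in(0,1)$ turns a log hazard ratio $b/s$ into $b$ \citep{hougaard}. Without bounds on the hazards, the mixing argument in Section S6 therefore makes an effect $b\ne0$ indistinguishable from every larger effect of the same sign. Reliance on early events also occurs in frailty models \citep{horowitz}.

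The one-sided bounds suit claims of superiority by a margin, and not claims of noninferiority. The set $\mathcal C_n$ depends on the constants in (R1) and serves mainly to establish the rate. For type A censoring that depends on the exposure, we have shown the root-$n$ rate without a censoring model, but the optimal constant only with one. We have not studied finite-sample performance numerically.

\section*{Supporting information}
Throughout, $\theta=e^b$, and $w_x$ is the weight of a subject with $X=x$.

The population baseline hazard solves
\[
\Lambda_P'(t)=\frac{P[wY(t)\lambda_X^\star]}{P[wY(t)e^{bX}r]},\qquad\Lambda_P(0)=0,
\]
with $w$ computed from $(\Lambda_P,\eta_P)$. The right side is a weighted average of $\lambda^\star_X/(e^{bX}r)$, so it lies between two positive constants. It is also locally Lipschitz in the value of $\Lambda_P(t)$. Hence the solution exists, is unique, depends continuously on $b$, and has $\Lambda_P'\asymp1$. Fix a constant $L_0$ with $\Lambda_P(\tau)\le L_0-1$ for all $P$ and $b$. For $\Lambda\le L_0$ the weights lie between positive constants.

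By the equations defining $\widehat\Lambda$ and $\Lambda_P$, the terms in \eqref{F} that multiply $q$ average to zero. So, for \emph{every} bounded function $q$, random or not,
\begin{equation}\label{anyq}
U_n(b)=\Pn F(\widehat\Lambda,\widehat\eta,q),\qquad U_P(b)=PF(\Lambda_P,\eta_P,q).
\end{equation}
The second identity defines $U_P$.

\subsection*{S1. The sign of the weighted score}
Under (P), let $q^\circ=G_1/(G_0+G_1)$ in case (i) and $q^\circ=1/2$ in case (ii). In both cases $q^\circ$ is a Lipschitz function of time alone, bounded away from 0 and 1.

\begin{lemma}\label{key}
Assume (R1), (R2) and (P). Let $\gamma$ be arbitrary. Let $\Lambda$ be nondecreasing and right-continuous, with $\Lambda(0)=0$, $\Lambda(\tau)\le L_0$ and jumps at most $\delta$. Put $u_x=S^\star_x/S_x$ and $\varphi=(u_0-1)-(u_1-1)/\theta$. There are nonnegative measures $\mu_z$ on $[0,\tau]$, each with an atom at $\tau$, such that
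\begin{equation}\label{ibp}
PF\{\Lambda,(\alpha_P,\gamma),q^\circ\}=E\int\varphi(t,Z)\,\mu_Z(dt)+O(\delta).
\end{equation}
Moreover, for functions $\kappa_1,\kappa_2\asymp1$,
\begin{equation}\label{phi}
\varphi=\kappa_1(\Lambda_1^\star-e^b\Lambda_0^\star)-\kappa_2\,b\,(S_0^\star-S_0)^2 .
\end{equation}
If $\Lambda=\Lambda_P$, then $\mu_z\asymp\nu$.
\end{lemma}

\begin{proof}
Substituting \eqref{weights} and $g_x=\pi_x$ gives the balance identity
\begin{equation}\label{balance}
(1-q^\circ)\,\pi_1G_1w_1\,\theta S_1=q^\circ\,\pi_0G_0w_0\,S_0=:\Gamma .
\end{equation}
Indeed, with $\bar G=(G_0^{-1}+G_1^{-1})^{-1}$, both sides equal
\[
\bar GS_0,\qquad
\bar G\left(\frac1{\pi_0S_0}+\frac1{\theta\pi_1S_1}\right)^{-1},\qquad
\frac12\left(\frac1{\pi_0S_0G_0}+\frac1{\theta\pi_1S_1G_1}\right)^{-1}
\]
for $w^{\rm ipw}$, for $w^{\rm ov}$ in case (i), and for $w^{\rm ov}$ in case (ii), respectively. Each expression is positive and nonincreasing in $t$. We take $\Gamma$ right-continuous, so that $F$ involves $\Gamma(t-)$.

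Conditioning on $Z$ and using \eqref{balance},
\[
PF=E\int\Gamma(t-)\left\{\frac{u_1(t-)}\theta(\lambda_1^\star dt-\theta r\,d\Lambda)-u_0(t-)(\lambda_0^\star dt-r\,d\Lambda)\right\}.
\]
Since $u_x=\exp(\theta^xr\Lambda-\Lambda_x^\star)$, we have $du_x=-u_x(t-)(\lambda^\star_xdt-\theta^xr\,d\Lambda)$, apart from jump terms of total size $O\{\sum(\Delta\Lambda)^2\}=O(\delta)$. Thus $PF=E\int\Gamma(t-)\,d\varphi+O(\delta)$.

As $\varphi(0)=0$, integration by parts gives \eqref{ibp}, where $\mu_z$ is $-d\Gamma$ plus a mass $\Gamma(\tau)$ at $\tau$. If $\Lambda=\Lambda_P$, then $\Lambda'\asymp1$ and the censoring hazards lie in $[0,K]$. The three formulas then give $\Gamma\asymp1$ and $-\partial_t\Gamma\asymp1$, so $\mu_z\asymp\nu$.

Finally,
\[
\varphi=\frac{u_0^\theta-u_1}\theta-\left\{\frac{u_0^\theta-1}\theta-(u_0-1)\right\}.
\]
Because $S_1=S_0^\theta$, we have $u_0^\theta-u_1=(e^{-\theta\Lambda_0^\star}-e^{-\Lambda_1^\star})/S_1$. By Taylor's theorem the braces equal $\frac12(\theta-1)\tilde u^{\theta-2}(u_0-1)^2$, with $\tilde u$ between $1$ and $u_0$. The $u_x$ and $S_x$ lie between positive constants, so \eqref{phi} follows.
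\end{proof}

\subsection*{S2. Large-sample approximations}
\begin{lemma}\label{approx}
Assume (R1) and (R2). Along any sequence of laws with $\widehat\eta-\eta_P=o_p(1)$, the following hold uniformly in $b$.
\begin{itemize}
\item[(a)] We have $\|\widehat\Lambda-\Lambda_P\|_\infty+\|\bar X_n-\bar X_P\|_\infty+|U_n-U_P|=o_p(1)$, and the largest jump of $\widehat\Lambda$ is $O_p(1/n)$.
\item[(b)] Let $q$ be nonrandom and $\widehat q$ possibly random. Suppose both take values in $[0,1]$, both have total variation $\lesssim1$ with probability tending to one, and $\|\widehat q-q\|_\infty=o_p(1)$. Then
\[
U_n=PF(\widehat\Lambda,\widehat\eta,\widehat q)+(\Pn-P)F(\Lambda_P,\eta_P,q)+o_p(n^{-1/2}).
\]
\end{itemize}
If (R3) also holds, then $\widehat\sigma-\sigma_P=o_p(1)$ along any sequence of values $b$.
\end{lemma}

\begin{proof}
We use three results from \citet{vw}.
\begin{itemize}
\item Monotone functions with values in $[0,1]$ have $L_2$ entropy $O(1/\epsilon)$ under every probability measure (Theorem 2.7.5).
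\item The closed convex hull of a bounded class with covering numbers $O(\epsilon^{-v})$ has entropy $O(\epsilon^{-2v/(v+2)})$ (Theorem 2.6.9).
\item For a bounded class with a finite uniform entropy integral, the empirical process is bounded in probability and asymptotically equicontinuous, uniformly in $P$ (Theorem 2.8.3).
\end{itemize}

Consider the functions $F(\Lambda,\eta,q)$ as $b$, $\eta$, monotone $\Lambda\le L_0$ and $q$ of bounded variation vary. The integral against $dN$ is a Lipschitz function of $(b,\eta,\Lambda(\widetilde T-),q(\widetilde T))$, so these terms have entropy $O(1/\epsilon)$. The integral against $d\Lambda$ lies in $L_0$ times the closed symmetric convex hull of the functions $(X-q)wY(t)e^{bX}r$. These are indexed by $(t,b,\eta)$ and by scalar values of $q$ and $\Lambda$, and have polynomial covering numbers. The whole class therefore has a finite uniform entropy integral.

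We also need a continuity bound. Integration by parts gives
\[
\left|\int f\,d\Lambda-\int\tilde f\,d\tilde\Lambda\right|\le L_0\|f-\tilde f\|_\infty+\|\Lambda-\tilde\Lambda\|_\infty\{\|\tilde f\|_\infty+\mathrm{TV}(\tilde f)\}.
\]
So if $q$ has total variation $\lesssim1$, then uniformly over observations
\begin{equation}\label{cont}
|F(\Lambda,\eta,\tilde q)-F(\Lambda_P,\eta_P,q)|\lesssim\|\Lambda-\Lambda_P\|_\infty+|\eta-\eta_P|+\|\tilde q-q\|_\infty .
\end{equation}
The same bound holds for $\partial_\eta F$.

To prove (a), first run the recursion \eqref{score} with the weights computed from $\min(\widehat\Lambda,L_0)$. Its denominator converges to the population version uniformly in $t$, $b$, $\eta$ and the value of $\Lambda$. That population version is Lipschitz in these arguments, and is bounded below because $PY(\tau)\ge e^{-2K\tau}$. Event times are almost surely distinct. Hence, with probability tending to one, the jumps are $\lesssim1/n$ and $\widehat\Lambda(\tau)\lesssim1$.

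Replace the denominator by its population version, and apply the uniform law of large numbers over bounded monotone $\Lambda$ to the remaining average. Uniformly in $t$ and $b$, this gives
\[
\widehat\Lambda(t)=\int_0^t\Psi\big(s,\min\{\widehat\Lambda(s),L_0\}\big)\,ds+o_p(1),
\]
where $\Psi$ is the right side of the equation for $\Lambda_P$. Gronwall's inequality yields $\|\widehat\Lambda-\Lambda_P\|_\infty=o_p(1)$, so the truncation is inactive with probability tending to one. Convergence of $\bar X_n$ follows from the same uniform laws. Convergence of $U_n$ follows from \eqref{anyq} with $q=0$ and \eqref{cont}.

Part (b) follows from \eqref{anyq}, \eqref{cont} and asymptotic equicontinuity. Finally, $\bar X_P$ is Lipschitz, so \eqref{cont} applies with $\tilde q=\bar X_n$ and $q=\bar X_P$. The law of large numbers for bounded variables gives $\widehat D-D_P=o_p(1)$, and then (R3) gives $\widehat\sigma-\sigma_P=o_p(1)$.
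\end{proof}

\subsection*{S3. Proofs of Theorem \ref{t1}, Corollary \ref{cor} and Proposition \ref{par}}
Uniform convergence is Lemma \ref{approx}(a). Continuity of $U_P$ follows from continuity of $\Lambda_P$ in $b$.

Under (O), take $q=\bar X_P$ in \eqref{anyq}. By definition, $P[(X-\bar X_P)wYe^{bX}r]=0$ at every time. Writing $e^{\beta_0X}=e^{bX}\{1+X(e^{\beta_0-b}-1)\}$, we obtain
\begin{equation}\label{out}
U_P(b)=(e^{\beta_0-b}-1)J_P,\qquad J_P=\int P[X(1-\bar X_P)wYe^{bX}r]\,\lambda_0\,dt\asymp1 .
\end{equation}
This proves (a).

Under (P), equation \eqref{anyq} and Lemma \ref{key} give $U_P(b)=E\int\varphi\,d\mu_Z$ with $\mu_z\asymp\nu$. If $b>\beta^+$, the first term in \eqref{phi} is negative for $t>0$ and the second contributes nothing positive. Thus $U_P(b)<0$. The case $b<\beta^-$ is symmetric. At $b=0$ we have $\varphi=\kappa_1(\Lambda_1^\star-\Lambda_0^\star)$, which gives the rest of (b).

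Under \eqref{const}, $\Lambda_1^\star-e^b\Lambda_0^\star=(e^{\beta_0}-e^b)\Lambda_0^\star$ and $\int\Lambda_0^\star\,d\nu\asymp1$. Hence $U_P(b)=A_1(\beta_0-b)-A_2b\,\mathcal E$ with $A_1,A_2\asymp1$. Setting this to zero gives (c), with $\kappa=A_2/A_1$.

If $|\beta_0|<B$, then $U_P(-B)>0>U_P(B)$. Since $U_n$ is continuous in $b$, the statement about its zeros follows from uniform convergence. \qed

\medskip
For Corollary \ref{cor}, fix $\gamma=\gamma_P$. The population IPTW score for $\beta$ is strictly decreasing in $\beta$, vanishes at $\beta^\dagger$, and equals $U_P(0)$ at $\beta=0$. So $\beta^\dagger$ has the sign of $U_P(0)$, which is given by Theorem \ref{t1}(b). \qed

\medskip
For Proposition \ref{par}, $q^\circ=1/2$. The score for $\beta$ minus half the score for the log scale is $F(\Lambda,\eta,1/2)$, so this has mean zero at a solution. Apply Lemma \ref{key} with $\delta=0$, enlarging $L_0$ if needed. By \eqref{phi} and the atom at $\tau$, the mean is nonzero for $b\notin[\beta^-,\beta^+]$. \qed

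\subsection*{S4. Proof of Theorem \ref{t2}}
\paragraph{Part (a)}
Take any sequences $b\in[0,B]$ and $P\in\mathcal P\cap H_b^+$. By \eqref{out} or \eqref{phi}, $U_P(b)\le0$. Passing to a subsequence, assume that $U_P(b)$ converges and that the same one of (O) and (P) holds throughout. If the limit is negative, Lemma \ref{approx}(a) shows that the rejection probability tends to zero.

Suppose then that $U_P(b)\to0$. We will show
\begin{equation}\label{goal}
U_n\le(\Pn-P)\{F(\Lambda_P,\eta_P,\bar X_P)+D_P^\top\ell_P\}+o_p(n^{-1/2}).
\end{equation}
The summands are bounded and have variance $\sigma_P^2\ge1/K$. Lindeberg's theorem and consistency of $\widehat\sigma$ then complete the proof.

\emph{Under (P).} Let $D^\circ=(D_\alpha^\circ,D^\circ_\gamma)$ be the gradient of $PF(\Lambda_P,\eta,q^\circ)$ at $\eta_P$. By the mean value theorem and \eqref{cont} for $\partial_\eta F$,
\[
PF(\widehat\Lambda,\widehat\eta,q^\circ)=PF\{\widehat\Lambda,(\alpha_P,\widehat\gamma),q^\circ\}+D_\alpha^{\circ\top}(\widehat\alpha-\alpha_P)+o_p(n^{-1/2}).
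\]
Lemma \ref{key} holds for every $\Lambda$ and $\gamma$, and $\varphi\le0$ under $H_b^+$. The first term on the right is therefore at most $O_p(1/n)$.

The function $\gamma\mapsto PF\{\Lambda_P,(\alpha_P,\gamma),q^\circ\}$ is nonpositive on a ball of fixed radius about $\gamma_P$. It has bounded second derivatives, and its value $U_P(b)$ at the center tends to zero. Its gradient $D^\circ_\gamma$ must therefore tend to zero. Lemma \ref{approx}(b) now gives \eqref{goal} with $(q^\circ,D^\circ)$ in place of $(\bar X_P,D_P)$.

It remains to justify this replacement. By \eqref{balance},
\[
\frac{\bar X_P}{1-\bar X_P}=\frac{q^\circ}{1-q^\circ}\cdot\frac{E(\Gamma ru_1)}{E(\Gamma ru_0)},
\]
so $|\bar X_P-q^\circ|\lesssim E|u_1-u_0|$. Also,
\[
|u_1-u_0|\le|u_1-u_0^\theta|+|u_0^\theta-u_0|\lesssim|\Lambda_1^\star-e^b\Lambda_0^\star|+b\,|S_0^\star-S_0| .
\]
Under $H_b^+$ the two contributions to \eqref{phi} have the same sign, and all quantities are bounded. Hence $(u_1-u_0)^2\lesssim|\varphi|$, and
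\[
\int(\bar X_P-q^\circ)^2dt\lesssim E\int|\varphi|\,d\mu_Z=|U_P(b)|\to0 .
\]
As the hazards and $\Lambda_P'$ are bounded, it follows that $D^\circ-D_P\to0$ and that $F(\Lambda_P,\eta_P,q^\circ)-F(\Lambda_P,\eta_P,\bar X_P)\to0$ in $L_2(P)$. This proves \eqref{goal}.

\emph{Under (O).} By \eqref{out}, $\beta_0-b\to0$. Let $\widehat w$ and $\widehat r$ be computed from $(\widehat\Lambda,\widehat\eta)$, let $r$ be the true relative risk, and take
\[
\widehat q=P[X\widehat wYe^{bX}\widehat r]\big/P[\widehat wYe^{bX}\widehat r].
\]
This is a Lipschitz function of $(t,\widehat\Lambda(t-))$, and $\|\widehat q-\bar X_P\|_\infty=o_p(1)$. So Lemma \ref{approx}(b) applies. The calculation leading to \eqref{out} gives
\[
PF(\widehat\Lambda,\widehat\eta,\widehat q)=(e^{\beta_0-b}-1)\widehat J+\int P[(X-\widehat q)\widehat wYe^{bX}(r-\widehat r)]\,\lambda_0\,dt,
\]
where $\widehat J>0$ and $\widehat J-J_P=o_p(1)$.

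The ratio $\Lambda_P'/\lambda_0$ lies between $1$ and $e^{\beta_0-b}$, and so tends to one. The part of $D_P$ that comes from differentiating $w$ therefore tends to zero, leaving
\begin{equation}\label{DP}
D_P=-\int P[(X-\bar X_P)wYe^{bX}\partial_\eta r]\,\lambda_0\,dt+o(1).
\end{equation}
Expanding $r-\widehat r$, we conclude that
\begin{equation}\label{expand}
U_n=(e^{\beta_0-b}-1)\widehat J+(\Pn-P)\{F(\Lambda_P,\eta_P,\bar X_P)+D_P^\top\ell_P\}+o_p(n^{-1/2}).
\end{equation}
The first term is nonpositive under $H_b^+$, which proves \eqref{goal}.

\paragraph{Part (b)}
Expansion \eqref{expand} used only (O) and $\beta_0-b\to0$. It gives the stated power with $A_P=J_P/\sigma_P\ge c$.

Suppose $w^{\rm ov}$ is used and all working models are correct. Then $p-p^\star\to0$ uniformly. Since $p^\star$ is the mean of $X$ among failures at time $t$ with given $Z$, we have $\bar X_P\to1/2$ and $(X-\bar X_P)w-(X-p^\star)/2\to0$. For the same reason \eqref{DP} gives $D_P\to0$. Let $dM=dN-Y\lambda_X^\star dt$. The residual $F$ differs from $\frac12\int(X-p^\star)\,dM$ by $o(1)$. Hence $\sigma_P^2=I_P/4+o(1)$ and $J_P=I_P/2+o(1)$, as required.

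\paragraph{Part (c)}
Let $P'$ have event hazard $\lambda_x^\star\exp\{-(\beta_0-b)(x-p^\star)\}$ and otherwise agree with $P$. Its conditional log hazard ratio is exactly $b$. For large $n$ it is among the laws over which the test must hold its level. Under $P$, the log likelihood ratio of $P'^n$ to $P^n$ is
\[
-h\sqrt n\,\Pn\!\int(X-p^\star)\,dM-\tfrac12h^2I_P+o_p(1).
\]
Lindeberg's theorem, Le Cam's third lemma and the Neyman--Pearson lemma give the bound.

For $H_b^-$, both contributions to \eqref{phi} are nonnegative, and the same proof applies with the inequalities reversed. \qed

\subsection*{S5. Proof of Theorem \ref{t3}(a)}
Condition on the first half of the sample, and let $\bar V_x(t)$ be the conditional mean of $V_x(t)$. The kernel is bounded and vanishes unless $N_i(t)=1$, which has probability at most $Kt$. A $U$-statistic of order two on $m$ observations has variance at most $2/m$ times the second moment of its symmetrized kernel. Hence $E(V_x-\bar V_x)^2\lesssim t/n$.

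Put $f_x=\pi_xG_xS_x^\star/g_x$, so that $f_x\asymp1$. Then
\[
\bar V_x(t)=\int_0^tE(f_x\lambda^\star_x)\,E(f_{1-x}r)\,ds\asymp t .
\]
Let $Z'$ be an independent copy of $Z$, and use primes for evaluation at $Z'$. By \eqref{const} and symmetrization,
\[
\bar V_1-e^{\beta_0}\bar V_0=\frac{e^{\beta_0}}2\int_0^tE\big[(f_1f_0'-f_1'f_0)(\lambda_0^\star r'-\lambda_0^{\star\prime}r)\big]\,ds .
\]
If the outcome model is correct, the second factor is $O(|\widehat\gamma-\gamma_P|)$. If the propensity score model is correct, then
\[
\log(f_1/f_0)(s,z)=-\int_0^s\chi+O\{(|\beta_0|+\varepsilon)s+|\widehat\alpha-\alpha_P|\},
\]
and the first factor has the order of this remainder. In either case,
\begin{equation}\label{mse}
E\{V_1(t)-e^{\beta_0}V_0(t)\}^2\lesssim t/n+(|\beta_0|+\varepsilon)^2t^4 .
\end{equation}
Taking $t=\min(\tau,n^{-1/3})$ proves the claim about the point estimator. At $t=t_{\beta_0}$ the bound is $\lesssim t/n$, so Chebyshev's inequality gives the coverage for a large enough $K_1$.

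For the length, let $b\ne\beta_0$ and $d=|b-\beta_0|$. If $b\in\mathcal C_n$, then at $t=t_b$,
\[
d\,t_b\lesssim(t_b/n)^{1/2}+|V_1-e^{\beta_0}V_0|+|V_0-\bar V_0| .
\]
Apply Markov's inequality with \eqref{mse}. Using $(|\beta_0|+\varepsilon)^2\le2(|b|+\varepsilon)^2+2d^2$ and $(|b|+\varepsilon)^2t_b^3\le1/n$, we get
\[
P(b\in\mathcal C_n)\lesssim\frac1{nt_bd^2}+t_b^2 .
\]
Now $(nt_b)^{-1/2}\lesssim R_n(b,\varepsilon)\le R_n(\beta_0,\varepsilon)+(d/n)^{1/3}$. Therefore
\[
P(b\in\mathcal C_n)\lesssim\min\left\{1,\frac{R_n(\beta_0,\varepsilon)^2}{d^2}\right\}+\min\left(1,\frac{n^{-2/3}}{d^{4/3}}\right)+\min\left(1,\frac{n^{-2/3}}{|b|^{4/3}}\right).
\]
The integral of the left side over $b$ is the expected Lebesgue measure. The integral of the right side is $\lesssim R_n(\beta_0,\varepsilon)$. \qed

\subsection*{S6. Proof of Theorem \ref{t3}(b) and (c)}
We hide a risk factor in a fine partition of the covariate space, a device used by \citet{robins}.

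\begin{lemma}\label{mix}
Let $b,b'\in[-B,B]$, $|\omega|\le\min(\varepsilon,1)$ and $k=e^{b'}-1+\omega$. Suppose $k(b'-b)>0$ and $|b'-b|\le c|k|$ for a small enough constant $c$. Consider the mixtures of laws $P^n$ with $P\in\mathcal Q_\varepsilon^0$ and $\beta_0=b'$. The total variation distance from $P_b^n$ to this set of mixtures is $\lesssim(n|b'-b|^3/|k|)^{1/2}$.
\end{lemma}

\begin{proof}
Put $\delta=1-e^{b-b'}$ and $D(A)=\tanh\{(1+k)A\}-\tanh A$. Both $\delta$ and $D(A)$, for $A>0$, have the sign of $k$. Also $|\delta|\asymp|b'-b|$, and $|D(A)|\gtrsim|k|A$ for $0\le A\le1$. Let $A(t)$ solve
\[
A(0)=0,\qquad A'=v:=\min\{1/4,\ \delta/D(A)\},
\]
with $v=1/4$ at $A=0$. While $A\le1$ we have $AA'\lesssim|\delta/k|$. So $A(\tau)<1$ if $c$ is small enough.

Divide $[0,1]$ into $m$ equal cells and give each an independent random sign $\xi$. For $z$ in a cell with sign $\xi$, set
\[
\lambda^\star_x=e^{b'x}\{1+v(\xi+\tanh A)\},\qquad
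\lambda^C_x=1+x\,\omega v\,[\xi+\tanh\{(1+k)A\}].
\]
The hazards $\lambda_0^\star$ and $\lambda_x^C$ lie in $[1/2,3/2]$, and the censoring interaction is at most $|\omega|/4$. Every choice of signs therefore gives a law in $\mathcal Q_\varepsilon^0$ with $\beta_0=b'$.

Let $Q$ be the law of one observation, averaged over the signs. Given that the subjects fall in distinct cells, their signs are independent. So the mixture is within total variation $n^2/m$ of $Q^n$, and we let $m\to\infty$.

Given $\xi$, the probability of being at risk is proportional to $e^{-\xi A}$ in arm 0 and to $e^{-\xi(1+k)A}$ in arm 1. The means of $\xi$ in the two risk sets are thus $-\tanh A$ and $-\tanh\{(1+k)A\}$. Under $Q$, it follows that both cause-specific censoring hazards equal 1, and the cause-specific event hazards are
\[
1\quad\text{in arm 0},\qquad\qquad e^{b'}\{1-vD(A)\}\quad\text{in arm 1}.
\]
The last hazard always lies between $e^b$ and $e^{b'}$. It equals $e^b$ unless $v=1/4$ and $|D(A)|<4|\delta|$. At those times $A\lesssim|\delta/k|$ and $A$ grows at rate $1/4$, so their total duration is $\lesssim|\delta/k|$.

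For hazards between positive constants, the Kullback--Leibler divergence is bounded by a constant times the integrated squared difference of the cause-specific hazards. Hence $\mathrm{KL}(P_b,Q)\lesssim|\delta|^3/|k|$. Pinsker's inequality completes the proof.
\end{proof}

For (b), let $s$ be the sign of $b$, with $s=1$ if $b=0$. Take $b'=b+sd$ with $0<d\le cR_n(b,\varepsilon)$, where $c$ is small enough that $|b'|\le B$.

If $|b|+\varepsilon<n^{-1/2}$, then $d\le2cn^{-1/2}$. Since $\mathrm{KL}(P_b,P_{b'})\lesssim d^2$, the laws $P_b^n$ and $P_{b'}^n$ are within total variation $1/4$ for small $c$.

Otherwise $d\le2c\{(|b|+\varepsilon)/n\}^{1/3}\le2c(|b|+\varepsilon)$. Take $\omega=s\min(\varepsilon,1)$, so that $k$ has sign $s$ and $|k|\gtrsim|b|+\varepsilon$. For small $c$, Lemma \ref{mix} gives a mixture with $\beta_0=b'$ within total variation $1/4$ of $P_b^n$.

In both cases the confidence set contains $b'$ with probability at least $1-a-1/4>1/4$ under $P_b$. Integrating over $d$ proves (b).

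For (c), apply Lemma \ref{mix} with $b'=0$ and $\omega=-s\min(\varepsilon,1)$; the case $b=0$ is immediate. Then $k=\omega$, and $P_b^n$ is within total variation $O\{(n|b|^3)^{1/2}\}=o(1)$ of a mixture of null laws. \qed

\end{document}
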